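\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\bin}{\{0,1\}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\TV}{d_{\mathsf{TV}}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\err}{err}

\title{A short proof of periodicity for decomposable randomized encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a decomposable randomized encoding (DRE) of a Boolean function $f$, each of the $n$ input bits is replaced by one of $K$ symbols, using shared randomness. Together the symbols determine the value of $f$ and carry no other information about the input. Holmgren and Wu proved that, for large $n$, a symmetric function with such an encoding has a period depending only on $K$. Their proof constructs periodic intervals, glues them, and reduces the remaining boundary cases to a lower bound for OR. Ball, Crawford-Kahrl, Podolskii, and Prior gave a short dimension argument for OR.

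We show that this dimension argument, applied to two copies of the encoding, proves the whole periodicity theorem. The construction of intervals, the gluing, and the reduction are no longer needed. Two short additions recover the period bound $2K$, now for $n$ polynomial in $K$, and the statistical version of the theorem.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

A randomized encoding~\cite{AIK06} of a function $f$ maps each input $x$ to a random string from which one can learn $f(x)$, and only $f(x)$. The encoding is \emph{decomposable} if it consists of $n$ messages, the $i$th of which depends only on the bit $x_i$ and the shared randomness. Such encodings, or DREs, are also studied as private simultaneous messages protocols~\cite{FKN94,IK97}.

Which functions can be encoded with messages of constant length? Parity can, and so can every symmetric function of constant period~\cite{BGIKMP14}. Holmgren and Wu~\cite{HW26} proved that among symmetric functions there are no other examples. Their argument relies on the special case of OR, which they settle using K\H{o}nig's lemma, the hypergraph Ramsey theorem, and Higman's lemma.

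In concurrent work, Ball, Crawford-Kahrl, Podolskii, and Prior~\cite{BCPP26} showed by elementary linear algebra that a DRE of $\OR_n$ with $K$ symbols satisfies $n\le K\ln K$. The simplest earlier route to the classification that we know of substitutes this bound into the proof in~\cite{HW26}. This removes the infinitary tools, but keeps the whole passage from OR to general symmetric functions.

\subsection{Our results}\label{sec:results}

We prove the classification directly, with little more work than~\cite{BCPP26} need for OR alone. The model is that of~\cite{HW26}, and $[n]$ stands for $\{1,\ldots,n\}$.

\begin{definition}[Perfect DRE]\label{def:dre}
Let $(Z_i^b)_{i\in[n],b\in\bin}$ be $[K]$-valued random variables on a common probability space. The \emph{transcript} on input $x\in\bin^n$ is $Z^x=(Z_1^{x_1},\ldots,Z_n^{x_n})$. These variables form a perfect DRE of $f\colon\bin^n\to\bin$ with alphabet $[K]$ if they have two properties.
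\begin{itemize}
\item \textsc{Correctness.} $Z^x$ and $Z^y$ have disjoint supports whenever $f(x)\ne f(y)$.
\item \textsc{Privacy.} $Z^x$ and $Z^y$ have the same distribution whenever $f(x)=f(y)$.
\end{itemize}
\end{definition}

\subsubsection{Periodicity for perfect DREs}

When $f$ is symmetric, $f(t)$ denotes its value at Hamming weight $t$. A positive integer $a$ is a \emph{period} of $f$ if $f(t+a)=f(t)$ whenever $0\le t\le n-a$. Our subject is the main structural theorem of~\cite{HW26}.

\begin{restatable}[Holmgren and Wu]{theorem}{thmmain}\label{thm:main}
For each $K\ge1$ there are positive integers $N_K$ and $a_K$ with the following property. Every symmetric function on $n\ge N_K$ bits that admits a perfect DRE with alphabet $[K]$ has period $a_K$.
\end{restatable}

The complete proof is in Section~\ref{sec:classification} and uses no outside result.

\subsubsection{Quantitative and statistical extensions}

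Holmgren and Wu strengthen Theorem~\ref{thm:main} in two ways. We recover both in Section~\ref{sec:extensions}.

\paragraph{Quantitative extension.}
They observe that for large $n$ the function has a period of at most $2K$. We obtain this with a threshold of $O(K^4\log K)$.

\begin{restatable}{theorem}{thmshort}\label{thm:short}
Let $m=\lfloor2K^2\ln K\rfloor+1$ and $n\ge2K+\binom{K+1}2m$. Every symmetric function on $n$ bits that admits a perfect DRE with alphabet $[K]$ has a period of at most $2K$. In particular, Theorem~\ref{thm:main} holds with $a_K=\lcm(1,\ldots,2K)$.
\end{restatable}

The threshold in~\cite{HW26} is not primitive recursive. Inserting the OR bound of~\cite{BCPP26} into their formula makes it doubly exponential in $K$.

\paragraph{Statistical extension.}
They also allow a correctness error $\delta$ and a privacy error $\eta$; see Definition~\ref{def:statistical}. We deduce this version from the statement of Theorem~\ref{thm:main}, so no step of the proof has to be repeated with errors.

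\begin{restatable}[Holmgren and Wu]{theorem}{thmstat}\label{thm:statistical}
For each $K\ge1$ there are $\varepsilon_K\in(0,1]$ and positive integers $N_K$ and $a_K$ with the following property. Every symmetric function on $n\ge N_K$ bits that admits a statistical DRE with alphabet $[K]$ and errors $\delta+\eta\le\varepsilon_K$ has period $a_K$.
\end{restatable}

\subsection{Discussion and AI disclosure}\label{sec:discussion}

\paragraph{On what is borrowed.}
The dimension count comes from the OR proof in~\cite[Section~1.2]{BCPP26}. This includes the vectors attached to subcubes, the dimension bound of Lemma~\ref{lem:dimension}, and the density bound~\eqref{eq:density}. Dimension arguments about boxes in a grid appear earlier in bootstrap percolation~\cite{BBMR12}. Running two encodings side by side is a standard operation~\cite{AIK06}, and the periodicity of reversible shift registers is classical~\cite{Golomb67}. Among the extensions, the pigeonhole step in Section~\ref{sec:short} is from~\cite[Section~4.1]{HW26}. Conditioning on the messages of fixed bits, as in Section~\ref{sec:statistical}, is how both~\cite{HW26} and~\cite{BCPP26} restrict perfect DREs.

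\paragraph{On what is new.}
Our contribution is Lemma~\ref{lem:two-copies}, which applies the count to the disagreement between two restrictions of $f$, and the observation that it implies Theorem~\ref{thm:main} by itself. The resulting proof does without the local representation, local periodicity, gluing, and closure lemmas of~\cite{HW26}, and without their reduction to OR. For OR alone we claim no simplification over~\cite{BCPP26}. The quadratic lower bound for general functions in~\cite{HW26} is a separate result, which we do not revisit.

\paragraph{AI disclosure.}
This note and its proofs were produced by Claude, an AI model.

\section{Proof overview}\label{sec:overview}

\paragraph{The count for OR.}
Once the randomness is fixed, the transcripts of all inputs form a combinatorial cube in $[K]^n$. For OR, exactly one vertex of each cube has value $0$. Cubes with different such vertices therefore give linearly independent vectors. Ball et al.\ show that these vectors lie in a space whose dimension is an exponentially small fraction of the number of transcripts. But at least a $1/K$ fraction of the transcripts have value $0$, so $n$ is bounded.

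\paragraph{Two copies.}
For a general symmetric function, each value may occur all over the cube. Suppose, however, that two weights $s$ and $t$ satisfy
\[
f(s)\ne f(t),\qquad f(s+1)=f(t+1),\quad\ldots,\quad f(s+m)=f(t+m).
\]
Run one copy of the encoding at weight $s$ and another at weight $t$, and switch on the same bits in both. The pairs of transcripts form an $m$-dimensional cube over $K^2$ symbols, and the two values disagree at exactly one vertex. The count now applies and gives $m\le2K^2\ln K$.

It is essential that this bound does not depend on $|s-t|$. The reduction in~\cite{HW26} merges $a$ bits into one, where $a$ is the period, and so enlarges the alphabet to $K^a$ symbols. It therefore needs a bounded period to be found first. With two copies, no such preparation is needed.

\paragraph{Periodicity.}
For larger $m$, it follows that any $m$ consecutive values of $f$ determine the preceding value, and likewise the following one. There are only $2^m$ binary strings of length $m$, so one of them occurs twice. The repetition then propagates to both ends of the sequence.

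\section{Classification of symmetric functions}\label{sec:classification}

We now give the proof of the main theorem.

\thmmain*

Throughout, put $m=\lfloor2K^2\ln K\rfloor+1$, and let $x\oplus J$ be the result of flipping the bits of $x$ indexed by $J$. The proof rests on one lemma, which does not require symmetry.

\begin{restatable}{lemma}{lemtwo}\label{lem:two-copies}
Suppose $f\colon\bin^n\to\bin$ admits a perfect DRE with alphabet $[K]$. Let $x,y\in\bin^n$, and let $I\subseteq[n]$ have size $m$. If $f(x\oplus J)=f(y\oplus J)$ for every nonempty $J\subseteq I$, then $f(x)=f(y)$.
\end{restatable}

We prove it in Section~\ref{sec:two-copies}, after deriving the theorem. For symmetric $f$, define the \emph{windows}
\[
w_t=\bigl(f(t),\ldots,f(t+m-1)\bigr),\qquad0\le t\le n-m+1.
\]

\begin{corollary}\label{cor:windows}
Suppose $f$ is symmetric and admits a perfect DRE with alphabet $[K]$. If two windows $w_s$ and $w_{s+p}$ are equal, where $p\ge1$, then $f$ has period $p$.
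\end{corollary}
\begin{proof}
Fix $0\le t\le n-m-p$ and consider the $m+1$ equalities
\[
f(t+j)=f(t+p+j),\qquad j=0,\ldots,m.
\]
The inputs $x=1^t0^{n-t}$ and $y=1^{t+p}0^{n-t-p}$ both vanish on the set $I$ of the last $m$ coordinates. By Lemma~\ref{lem:two-copies} for $x$ and $y$, the last $m$ equalities imply the first. By the same lemma for $x\oplus I$ and $y\oplus I$, the first $m$ imply the last. Thus
\[
w_t=w_{t+p}\quad\Longleftrightarrow\quad w_{t+1}=w_{t+1+p}.
\]
Moving from $s$ in both directions gives $w_t=w_{t+p}$ for all $0\le t\le n-m+1-p$. This says that $f$ has period $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a_K=(2^m)!$ and $N_K=a_K+m$. For $n\ge N_K$ the windows $w_0,\ldots,w_{2^m}\in\bin^m$ are defined, and two of them are equal. By Corollary~\ref{cor:windows}, $f$ has a period $p\le2^m$. Its multiple $a_K$ is then a period too.
\end{proof}

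\subsection{Two copies of the encoding}\label{sec:two-copies}

Let $\Sigma$ be a finite alphabet. A \emph{line in direction $i$} is a set of $|\Sigma|$ words in $\Sigma^n$ that agree outside coordinate $i$. For $T\subseteq\Sigma^n$ and $I\subseteq[n]$, let $V_I(T)$ be the space of functions $\Sigma^n\to\mathbb R$ that vanish outside $T$ and sum to zero on every line whose direction is in $I$. The following bound is implicit in~\cite{BCPP26}.

\begin{lemma}\label{lem:dimension}
$\dim V_I(T)\le(1-1/|\Sigma|)^{|I|}\cdot|T|$.
\end{lemma}
\begin{proof}
We use induction on $|I|$. For $I=\emptyset$ the dimension is $|T|$. Otherwise pick $i\in I$, split $T$ into the slices $T_c=\{z\in T:z_i=c\}$, and let $T_d$ be a largest slice.

Let $v\in V_I(T)$. Coordinate $i$ is constant on lines in other directions, so the restriction of $v$ to $T_c$, extended by zero, belongs to $V_{I\setminus\{i\}}(T_c)$. The restrictions with $c\ne d$ determine $v$, because $v$ sums to zero on lines in direction $i$. Hence
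\[
\dim V_I(T)\le\sum_{c\ne d}\dim V_{I\setminus\{i\}}(T_c)\le(1-1/|\Sigma|)^{|I|-1}\cdot\bigl(|T|-|T_d|\bigr).
\]
Since $|T_d|\ge|T|/|\Sigma|$, the bound follows.
\end{proof}

\lemtwo*

\begin{proof}
Suppose instead that, say, $f(x)=0$ and $f(y)=1$. By privacy, the transcripts of all inputs in $f^{-1}(b)$ have a common support $A_b$. By correctness, $A_0\cap A_1=\emptyset$. Put
\[
A=A_0\cup A_1,\qquad S=A_0\times A_1,\qquad T=A\times A.
\]
We regard a pair $(z,z')\in T$ as the word over $\Sigma=[K]^2$ whose $i$th letter is $(z_i,z_i')$.

\medskip\noindent\textsc{$S$ is large.}
As $f$ is not constant, it takes different values on two inputs that differ in a single coordinate. Their transcripts always agree on the other $n-1$ coordinates. So $A_0$ and $A_1$ have the same projection $\Pi$ onto those coordinates, and $|A|\le K|\Pi|\le K|A_b|$ for both $b$. Therefore
\begin{equation}\label{eq:density}
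|S|\ge|T|/K^2.
\end{equation}

\noindent\textsc{$S$ is small.}
For each $s\in S$, choose outcomes $\lambda,\lambda'$ of the variables $(Z_i^b)_{i,b}$, each of positive probability, with $s=(Z^x(\lambda),Z^y(\lambda'))$. Writing $e_z$ for the indicator function of a word $z$, define
\[
s^J=\bigl(Z^{x\oplus J}(\lambda),Z^{y\oplus J}(\lambda')\bigr)\in T\quad(J\subseteq I),
\qquad
v_s=\sum_{J\subseteq I}(-1)^{|J|}\,e_{s^J}.
\]
For $i\in I$ and $J\subseteq I\setminus\{i\}$, the words $s^J$ and $s^{J\cup\{i\}}$ lie on the same line in direction $i$ and carry opposite signs. Hence $v_s\in V_I(T)$.

For nonempty $J$, the hypothesis puts $s^J$ in $A_0\times A_0$ or $A_1\times A_1$, and so outside $S$. Thus $v_s$ equals $1$ at $s$ and $0$ on the rest of $S$. The vectors $v_s$ are therefore linearly independent, and Lemma~\ref{lem:dimension} gives
\[
|S|\le(1-1/K^2)^m\cdot|T|\le e^{-m/K^2}\cdot|T|<|T|/K^2,
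\]
since $m>2K^2\ln K$. This contradicts~\eqref{eq:density}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Quantitative and statistical extensions}\label{sec:extensions}

\subsection{A short period}\label{sec:short}

Corollary~\ref{cor:windows} turns any repeated window into a period. A single use of the pigeonhole argument of~\cite[Section~4.1]{HW26} finds a repetition at distance at most $2K$.

\thmshort*

\begin{proof}
Call the function $f$, and let $x^{(t)}=1^t0^{n-t}$. Choose a set $R\subseteq\{0,\ldots,2K\}$ of $K+1$ weights on which $f$ is constant. By privacy there are outcomes $\lambda_t$ of positive probability, one for each $t\in R$, such that the transcripts $Z^{x^{(t)}}(\lambda_t)$ are all equal.

For each coordinate $i>2K$, some pair $s<t$ in $R$ satisfies $Z_i^1(\lambda_s)=Z_i^1(\lambda_t)$, as there are only $K$ symbols. Since $n-2K\ge\binom{K+1}2m$, one pair $s<t$ does so on a set $I$ of $m$ such coordinates. Then
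\[
Z^{x^{(s)}\oplus J}(\lambda_s)=Z^{x^{(t)}\oplus J}(\lambda_t)\qquad\text{for all }J\subseteq I,
\]
and correctness gives $f(s+|J|)=f(t+|J|)$. Hence $w_s=w_t$, and $f$ has period $t-s\le2K$ by Corollary~\ref{cor:windows}.
\end{proof}

\subsection{Periodicity with statistical error}\label{sec:statistical}

We measure errors as in~\cite{HW26}, with $\TV$ denoting total variation distance.

\begin{definition}[Statistical DRE]\label{def:statistical}
A statistical DRE of $f\colon\bin^n\to\bin$ with alphabet $[K]$ is given by $[K]$-valued random variables $(Z_i^b)_{i\in[n],b\in\bin}$ on a common probability space and two distributions $\mathcal P_0,\mathcal P_1$ on $[K]^n$. Its correctness and privacy errors are
\[
\delta=1-\TV(\mathcal P_0,\mathcal P_1)
\qquad\text{and}\qquad
\eta=\max_{x\in\bin^n}\TV\bigl(Z^x,\mathcal P_{f(x)}\bigr).
\]
\end{definition}

On a bounded number of free bits, compactness removes small errors altogether.

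\begin{lemma}\label{lem:compactness}
For all $K,N\ge1$ there is $\varepsilon\in(0,1]$ with the following property. Let $n\ge N$, and suppose $f\colon\bin^n\to\bin$ admits a statistical DRE with alphabet $[K]$ and $\delta+\eta\le\varepsilon$. Then for every $u\in\bin^{n-N}$, the function $g(x)=f(x,u)$ on $N$ bits admits a perfect DRE with alphabet $[K]$.
\end{lemma}
\begin{proof}
For a nonnegative measure $\nu$ on $[K]^{[N]\times\bin}$ and $x\in\bin^N$, let $\nu_x$ be its marginal on the coordinates $(i,x_i)_{i\in[N]}$. For any $h\colon\bin^N\to\bin$, set
\[
\err_h(\nu)=\sum_{x,y:\,h(x)=h(y)}\tfrac12\|\nu_x-\nu_y\|_1+\sum_{x,y:\,h(x)\ne h(y)}\|\min\{\nu_x,\nu_y\}\|_1,
\]
where the minimum is pointwise. A probability measure $\nu$ defines a perfect DRE of $h$ exactly when $\err_h(\nu)=0$. The function $\err_h$ is continuous and scales linearly with $\nu$, the probability measures form a compact set, and there are finitely many $h$. So there is $\gamma=\gamma(K,N)\in(0,1]$ such that
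\begin{equation}\label{eq:gap}
\err_h(\nu)\ge\gamma\,\|\nu\|_1
\end{equation}
for all $\nu$ and all $h$ that have no perfect DRE with alphabet $[K]$. Take $\varepsilon=\gamma/4^{N+1}$.

Let $W=(Z_{N+j}^{u_j})_{j\in[n-N]}$ be the messages of the fixed bits. For each value $w$ of $W$, define
\[
\nu^w(\zeta)=\Pr\bigl[(Z_i^b)_{i\in[N],b\in\bin}=\zeta\text{ and }W=w\bigr].
\]
Then $\sum_w\|\nu^w\|_1=1$ and $\nu^w_x(z)=\Pr[Z^{(x,u)}=(z,w)]$. Consider the contribution of a pair $(x,y)$ to $\sum_w\err_g(\nu^w)$. If $g(x)=g(y)$, it is $\TV(Z^{(x,u)},Z^{(y,u)})\le2\eta$. Otherwise it is $1-\TV(Z^{(x,u)},Z^{(y,u)})\le\delta+2\eta$. Summing over the $4^N$ pairs gives
\[
\sum_w\err_g(\nu^w)\le4^N\cdot2\varepsilon<\gamma=\sum_w\gamma\,\|\nu^w\|_1.
\]
Thus~\eqref{eq:gap} fails for $h=g$ and some $\nu^w$, which means that $g$ has a perfect DRE with alphabet $[K]$.
\end{proof}

\thmstat*

\begin{proof}
Take any $N_K$ and $a_K$ for which Theorem~\ref{thm:main} holds, increasing $N_K$ if needed so that $N_K\ge a_K$. Let $\varepsilon_K$ be given by Lemma~\ref{lem:compactness} with $N=N_K$, and let $f$ be a function as in the statement.

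Given $0\le t\le n-a_K$, put $s=\min\{t,n-N_K\}$, so that $s\le t<t+a_K\le s+N_K$. Fix the last $n-N_K$ bits of $f$ to a string of weight $s$. The resulting symmetric function $g(j)=f(s+j)$ on $N_K$ bits has a perfect DRE with alphabet $[K]$, by Lemma~\ref{lem:compactness}. It therefore has period $a_K$, and so $f(t)=f(t+a_K)$.
\end{proof}

\begin{thebibliography}{BBMR12}

\bibitem[AIK06]{AIK06}
Benny Applebaum, Yuval Ishai, and Eyal Kushilevitz.
Cryptography in $\mathsf{NC}^0$.
\emph{SIAM Journal on Computing}, 36(4):845--888, 2006.

\bibitem[BBMR12]{BBMR12}
J\'ozsef Balogh, B\'ela Bollob\'as, Robert Morris, and Oliver Riordan.
Linear algebra and bootstrap percolation.
\emph{Journal of Combinatorial Theory, Series A}, 119(6):1328--1335, 2012.

\bibitem[BCPP26]{BCPP26}
Marshall Ball, Peter Crawford-Kahrl, Vladimir Podolskii, and Morgan Prior.
On the complexity of symmetric Boolean functions in multiparty private simultaneous messages.
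arXiv:2610.21216, 2026.

\bibitem[BGI+14]{BGIKMP14}
Amos Beimel, Ariel Gabizon, Yuval Ishai, Eyal Kushilevitz, Sigurd Meldgaard, and Anat Paskin-Cherniavsky.
Non-interactive secure multiparty computation.
In \emph{CRYPTO}, 2014.

\bibitem[FKN94]{FKN94}
Uriel Feige, Joe Kilian, and Moni Naor.
A minimal model for secure computation.
In \emph{STOC}, 1994.

\bibitem[Gol67]{Golomb67}
Solomon W. Golomb.
\emph{Shift Register Sequences}.
Holden-Day, 1967.

\bibitem[HW26]{HW26}
Justin Holmgren and Kewen Wu.
Improved lower bounds for decomposable randomized encoding.
arXiv:2609.18020, 2026.

\bibitem[IK97]{IK97}
Yuval Ishai and Eyal Kushilevitz.
Private simultaneous messages protocols with applications.
In \emph{ISTCS}, 1997.

\end{thebibliography}

\end{document}
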